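\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{define}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bigO}{\mathscr{O}}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness of syzygy relations]{Completeness and incompleteness of syzygy relations for Feynman integrals}
\author{Claude}
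\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dimensionally regularized Feynman integral with Baikov polynomial $B$ and prescribed propagator powers, we compare two spaces of numerators: those whose integrand is a total derivative, and those produced by the syzygy method of Gluza, Kajda, and Kosower, which never raises a propagator power. The method is complete when these spaces agree.

We compute the quotient of the two spaces for every $B$ and deduce that the method is complete if and only if it produces every polynomial modulo $B$. We show this happens whenever $B$ is strongly Euler-homogeneous along the propagators. No freeness, tameness, or holonomicity hypothesis is needed.

As an application, we prove completeness at every loop order for generic masses, at every loop order for arbitrary masses when a generic momentum enters each vertex, and for all one-loop families. We also prove incompleteness for an infinite series of two-loop on-shell graphs, among them a vertex graph of quantum electrodynamics. In every case a single shift of the dimension recovers all the missing relations.
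\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an $L$-loop Feynman integral in $d$ dimensions whose $E$ independent external momenta have an invertible Gram matrix. In the Baikov representation \cite{Baikov} it is, up to a prefactor,
\[
\int \frac{g(z)}{z^{\nu}} \, B(z)^{s} \, dz_{1} \cdots dz_{n}, \qquad z^{\nu} = z_{1}^{\nu_{1}} \cdots z_{r}^{\nu_{r}}, \qquad s = \frac{d-L-E-1}{2}.
\]
Here $z_{1}, \dots, z_{r}$ are the inverse propagators, the $\nu_{e}$ are positive integers, the other $z_{i}$ are irreducible scalar products, and $B$ is the Gram determinant of all the momenta. The numerator $g$ lies in $R = \C(s)[z_{1}, \dots, z_{n}]$. It is a \emph{surface term} if
\begin{equation} \label{eqn-surface}
\frac{g}{z^{\nu}} B^{s} = \sum_{i} \partial_{i} (h_{i} B^{s}) \quad \text{for some } h_{i} \in R \left[ \frac{1}{z_{1} \cdots z_{r} B} \right].
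\end{equation}
The space $\Surf$ of surface terms records all the integration-by-parts relations \cite{CT} among integrals with denominator $z^{\nu}$. The $h_{i}$ may have poles of any order. One way to avoid raising propagator powers is to solve the syzygy equations saying that a polynomial vector field $\theta$ is tangent to $B = 0$ and to each $z_{e} = 0$, $e \leq r$, and then to take $h_{i} = \theta(z_{i}) / z^{\nu}$. The resulting numerators span a subspace $\Syz \subseteq \Surf$. We call the syzygy relations \emph{complete} when $\Syz = \Surf$.

This method is due to Gluza, Kajda, and Kosower \cite{GKK}. Ita \cite{Ita} built two-loop numerical unitarity on it, Larsen and Zhang \cite{LZ} formulated it in Baikov variables, and it drives reduction programs such as \cite{NeatIBP}. Much is known about finding the vector fields. B\"ohm, Georgoudis, Larsen, Schulze, and Zhang \cite{BGLSZ} proved that an explicit set generates all those tangent to $B = 0$, and Coro, Novichkov, Page, and Song \cite{CNPS} construct compact syzygies from Landau singularities.

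Less is known about whether all the vector fields give all the relations. Ita checked completeness by on-shell counting for planar two-loop integrals with generic masses. Barakat, Br\"user, Fieker, Huber, and Piclum \cite{BBFHP} verified in examples that the syzygy relations generate the standard ones when the $\nu_{e}$ may vary. The closest work is that of Page and Song \cite{PS}. They define the two spaces above, report that in practice they can differ, and look for criteria for equality. Their general criterion concerns the maximal cut in the limit of large $d$ and requires isolated critical points; they supplement it with a one-loop analysis and two-loop computations. To our knowledge there has been no necessary and sufficient condition for completeness, and no proof of it at arbitrary loop order, even for generic masses.

\medskip

In Section 2 we let $B$ be any nonzero polynomial. We show that the $\D$-module presented by the syzygy vector fields contains the module of integrands as a direct summand. In Theorem \ref{thm-defect} this identifies the missing relations:

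\begin{thm} \label{thm-intro-defect}
For every $B$ and $\nu$, and all sufficiently large $j$,
\[
\frac{\Surf}{\Syz} \simeq \frac{R}{\Syz + B^{j} R}
\quad \text{and} \quad
\Surf = \{ g \in R \mid B^{j} g(s+j, z) \in \Syz \}.
\]
The syzygy relations are complete if and only if $\Syz + BR = R$.
\end{thm}

The second formula says that every relation in dimension $d$ becomes a syzygy relation, with the same propagator powers, once it is rewritten in dimension $d - 2j$.

In Section 3 we locate the missing relations on the hypersurface $B = 0$. A zero $p$ of $B$ is an \emph{Euler point} if some syzygy vector field $\theta$ vanishes at $p$ while $\theta(B)/B$ does not. In Corollary \ref{cor-euler} we obtain:

\begin{thm} \label{thm-intro-euler}
Suppose every zero of $B$ is an Euler point. Then, for every $\nu$, the annihilator of $z^{-\nu} B^{s}$ in the Weyl algebra over $\C(s)$ is generated by operators of order one, and the syzygy relations are complete.
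\end{thm}

Generation in order one over $\C[s]$ was proved by Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN} for locally quasi-homogeneous free divisors, and by Walther \cite{Walther} for tame, strongly Euler-homogeneous, Saito-holonomic ones. Bath \cite{Bath1, Bath2} extended the latter result to several exponents and to meromorphic twists such as $z^{-\nu}$. By working over $\C(s)$, as dimensional regularization permits, we are able to drop tameness and holonomicity.

In Section 4 we return to Gram determinants and verify the hypothesis of Theorem \ref{thm-intro-euler} in three settings, cf.\ Theorems \ref{thm-one-loop}, \ref{thm-masses}, and \ref{thm-momenta}:

\begin{thm} \label{thm-intro-positive}
The syzygy relations are complete, for all propagator powers, in each of the following cases:
\begin{enumerate}[\normalfont(a)]
\item one loop, with arbitrary masses and external momenta;
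\item any number of loops, with arbitrary external momenta and generic masses;
\item any connected bridgeless graph, with arbitrary masses and a generic external momentum entering each vertex.
\end{enumerate}
\end{thm}

In Section 5 we show that two-loop families can be incomplete. The obstruction comes from two crossed massless lines that become soft next to a massive on-shell leg. Theorem \ref{thm-negative} contains the following:

\begin{thm} \label{thm-intro-negative}
Suppose $L = 2$, the loop momenta are $k$ and $l$, and $p$ is an external momentum with $p^{2} = m^{2} \neq 0$. Suppose the inverse propagators include
\[
(p+k)^{2} - m^{2}, \quad (p+l)^{2} - m^{2}, \quad (p+k+l)^{2} - m^{2}, \quad k^{2}, \quad l^{2},
\]
and that any other one vanishing at $k = l = 0$ has the form $(l+v)^{2} - v^{2}$, with $v$ external and $v \cdot p \neq 0$. Then the syzygy relations for $\nu = (1, \dots, 1)$ are incomplete.
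\end{thm}

This applies to the crossed on-shell electron self-energy, to a two-loop vertex graph at generic momentum transfer, and to graphs with any larger number of legs. We do not decide whether all massless two-loop families with light-like legs are complete, which Ita \cite{Ita} expects for most of them. For any given family the hypothesis of Theorem \ref{thm-intro-euler} can be tested by a finite computation, cf.\ Remark \ref{rmk-euler}.

In Appendix A we prove a lemma on rational weights that is used in Section 3.

\section{Surface Terms and the $\D$-module Generated by $z^{-\nu} B^{s}$}

In this section we express $\Syz$ and $\Surf$ through two cyclic $\D$-modules and compare the modules using the shift $s \mapsto s+1$.

\begin{convention}
Until Section 4, $B$ is any nonzero element of $\bigO = \C[z_{1}, \dots, z_{n}]$. We fix $0 \leq r \leq n$ and $\nu \in \mathbb{Z}_{\geq 1}^{r}$, and the index $e$ runs from $1$ to $r$. We write $K = \C(s)$, $R = K \otimes_{\C} \bigO$, and $\D$ for the $n$th Weyl algebra over $K$. For a left $\D$-module $Q$ we put $\partial Q = \sum_{i} \partial_{i} Q$.
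\end{convention}

\subsection{Logarithmic Derivations} \text{ }

\begin{define}
Let $\Theta$ be the $\bigO$-module of derivations of $\bigO$ that preserve each of the ideals $(B), (z_{1}), \dots, (z_{r})$. These are logarithmic derivations in the sense of Saito \cite{Saito}. For $\theta \in \Theta$ set
\[
b_{\theta} = \frac{\theta(B)}{B}, \qquad c_{\theta} = \sum_{e} \nu_{e} \frac{\theta(z_{e})}{z_{e}}, \qquad \Div \theta = \sum_{i} \partial_{i}(\theta(z_{i})),
\]
\[
\psi(\theta) = \theta + c_{\theta} - s b_{\theta} \in \D, \qquad \sigma(\theta) = \Div \theta - c_{\theta} + s b_{\theta} \in R.
\]
Let $\Syz$ be the $K$-span of $\sigma(\Theta)$, and let $\Surf$ be the space of $g \in R$ satisfying \eqref{eqn-surface}.
\end{define}

\begin{remark} \label{rmk-basic}
\begin{enumerate}[(a)]
\item Taking $h_{i} = \theta(z_{i})/z^{\nu}$ in \eqref{eqn-surface} gives $g = \sigma(\theta)$.
\item Syzygies commute with extension of the ground field, so letting the coefficients of $\theta$ depend on $s$ does not enlarge $\Syz$. Thus $\Surf$ and $\Syz$ are the spaces (2.8) and (2.14) of \cite{PS}.
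\item Both spaces commute with extension of the field of constants. Masses or invariants that are kept symbolic may therefore be replaced by algebraically independent complex numbers.
\end{enumerate}
\end{remark}

\begin{define}
Consider the $\D$-modules
\[
M = R \left[ \frac{1}{z_{1} \cdots z_{r} B} \right] B^{s} \quad \text{and} \quad N = \frac{\D}{\D \cdot \psi(\Theta)}.
\]
Let $u \in N$ be the class of $1$ and let $\omega = z^{-\nu} B^{s} \in M$. Each $\psi(\theta)$ kills $\omega$, so there is a $\D$-linear map $\pi: N \to M$ with $\pi(u) = \omega$. Write $T = \ker \pi$.
\end{define}

By definition $\Surf$ is the kernel of the map $R \to M / \partial M$ sending $g$ to the class of $g \omega$. The corresponding statement for $N$ is a computation of right constant terms.

\begin{lemma} \label{lemma-constant} \text{\normalfont (Compare to Section 4.1 of \cite{Bath2})}
The map $g \mapsto gu$ induces an isomorphism $R / \Syz \simeq N / \partial N$. Hence $\Surf / \Syz$ is the kernel of $N / \partial N \to M / \partial M$.
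\end{lemma}

\begin{proof}
Moving derivatives to the left gives $\D = R \oplus \partial \D$, and $\partial \D$ is a right ideal. So the image of $\D \cdot \psi(\Theta)$ in $\D / \partial \D = R$ is spanned over $K$ by the classes of $g \psi(\theta) = \psi(g \theta)$, where $g \in \bigO$ and $\theta \in \Theta$. For any $\theta \in \Theta$ we have $\psi(\theta) = \sum_{i} \partial_{i} \cdot \theta(z_{i}) - \sigma(\theta)$ in $\D$. The image is therefore $\Syz$.
\end{proof}

\subsection{The Dimension Shift} \text{ }

Let $\tau$ denote the automorphism $s \mapsto s+1$ of $\D$ and of its localizations. The Leibniz rule gives
\begin{equation} \label{eqn-commute}
\tau^{j}(\psi(\theta)) \, B^{j} = B^{j} \psi(\theta) \quad \text{for } \theta \in \Theta \text{ and } j \geq 0.
\end{equation}
So the usual shift operator from the theory of $b$-functions, cf.\ \cite{Kashiwara} and \cite{Bath1}, lifts from $M$ to $N$.

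\begin{define}
Define $\nabla$ on $N$ and on $M$ by
\[
\nabla(Pu) = \tau(P) B u \quad \text{and} \quad \nabla(h B^{s}) = \tau(h) B \cdot B^{s}.
\]
\end{define}

\begin{remark}
On both modules $\nabla(Px) = \tau(P) \nabla(x)$ for $P \in \D$. Consequently the kernel and image of $\nabla^{j}$ are submodules, and $\nabla$ acts on $N / \partial N$ and $M / \partial M$. We have $\pi \nabla = \nabla \pi$, and $\nabla$ is bijective on $M$ and on $M / \partial M$.
\end{remark}

\begin{prop} \label{prop-splitting}
For every $B$ and $\nu$:
\begin{enumerate}[\normalfont(a)]
\item $M = \D B^{j} \omega$ for all $j \in \mathbb{Z}$;
\item $T = \ker (\nabla^{j}: N \to N)$ for all $j \gg 0$;
\item $N = T \oplus \nabla^{j} N$ for all $j \gg 0$, and $\pi$ maps $\nabla^{j} N = \D B^{j} u$ isomorphically onto $M$.
\end{enumerate}
\end{prop}

\begin{proof}
First we invert $B$. The element $z^{-\nu}$ generates $R[1/(z_{1} \cdots z_{r})]$ over $\D$, and its annihilator is generated by the $z_{e} \partial_{e} + \nu_{e}$ and the $\partial_{i}$ with $i > r$. The automorphism $\iota$ of $\D[1/B]$ that fixes functions and sends $\partial_{i}$ to $\partial_{i} - s \, \partial_{i}(B)/B$ satisfies $\iota(P)(h B^{s}) = (Ph) B^{s}$. So $\omega$ generates $M$ over $\D[1/B]$, and its annihilator there is generated by
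\[
\iota(z_{e} \partial_{e} + \nu_{e}) = B^{-1} \psi(B z_{e} \partial_{e}) \quad \text{and} \quad \iota(\partial_{i}) = B^{-1} \psi(B \partial_{i}), \quad i > r.
\]

Every element of $\D[1/B]$ has the form $P B^{-i}$ with $P \in \D$. Hence $M$ is the increasing union of the $\D B^{-i} \omega$. By Bernstein's theorem, cf.\ Chapter 1 of \cite{Bjork}, $R[1/B]B^{s}$ and its localization $M$ are holonomic over $\D$, and so finitely generated. Thus $M = \D B^{-i} \omega$ for some $i$. Applying the bijection $\nabla^{i+j}$ proves (a).

As $\nabla$ is injective on $M$, each $\ker \nabla^{j}$ lies in $T$. Conversely, suppose $Pu \in T$. By the first paragraph $P = \sum_{a} Q_{a} \psi(\theta_{a})$ with $Q_{a} \in \D[1/B]$ and $\theta_{a} \in \Theta$. Choose $j$ so large that every $Q_{a} B^{j}$ lies in $\D$. By \eqref{eqn-commute},
\[
\tau^{j}(P) B^{j} = \sum_{a} \tau^{j}(Q_{a} B^{j}) \, \psi(\theta_{a}) \in \D \cdot \psi(\Theta),
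\]
that is, $\nabla^{j}(Pu) = 0$. So $T$ is the union of the ascending chain of submodules $\ker \nabla^{j}$. The chain stabilizes because $N$ is Noetherian, which proves (b).

Take $j$ as in (b). If $\nabla^{j} x \in T$, then $x \in \ker \nabla^{2j} = \ker \nabla^{j}$. Hence $T \cap \nabla^{j} N = 0$. By (a), $\pi(\nabla^{j} N) = M$, and (c) follows.
\end{proof}

\subsection{The Missing Relations} \text{ }

\begin{thm} \label{thm-defect}
For every $B$ and $\nu$ we have $\Surf + BR = R$. For all $j \gg 0$,
\begin{equation} \label{eqn-defect}
\frac{\Surf}{\Syz} \simeq \frac{T}{\partial T} \simeq \frac{R}{\Syz + B^{j} R}
\quad \text{and} \quad
\Surf = \{ g \in R \mid B^{j} \tau^{j}(g) \in \Syz \}.
\end{equation}
Moreover, $\Syz = \Surf$ if and only if $\Syz + BR = R$.
\end{thm}

\begin{proof}
By Proposition \ref{prop-splitting}(a), $M = \D B \omega = R B \omega + \partial M$. This is the first claim.

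By Proposition \ref{prop-splitting}(c), $N / \partial N$ is the direct sum of $T / \partial T$ and $\nabla^{j}(N / \partial N)$. The map to $M / \partial M$ kills the first summand and is bijective on the second. So $\Surf / \Syz = T / \partial T$ by Lemma \ref{lemma-constant}. On $N / \partial N = R / \Syz$ the map $\nabla^{j}$ is $g \mapsto B^{j} \tau^{j}(g)$. The second summand is therefore $(\Syz + B^{j} R) / \Syz$, which gives the isomorphisms in \eqref{eqn-defect}. Since $\nabla^{j}$ kills $T$ and is injective on $M / \partial M$, its kernel on $N / \partial N$ is exactly $T / \partial T$. This gives the formula for $\Surf$.

If $\Syz = \Surf$, then $\Syz + BR = R$ by the first claim. If $\Syz + BR = R$, then $\nabla$ is surjective on $R / \Syz$. So $\nabla^{j}$ is surjective as well, and $\Surf / \Syz = 0$ by \eqref{eqn-defect}.
\end{proof}

\section{Euler Points and the Annihilator of $z^{-\nu} B^{s}$}

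Here we show that $T$, and with it every missing relation, is supported on the closure of the locus where a homogeneity condition fails.

\subsection{Hypotheses on $B$} \text{ }

\begin{define}
Let $F \supseteq \C$ be a field and let $p \in F^{n}$ be a zero of $B$. We call $p$ an \emph{Euler point} if some $\theta \in F \otimes_{\C} \Theta$ vanishes at $p$ and satisfies $b_{\theta}(p) \neq 0$. Let $\Sigma \subseteq \C^{n}$ be the Zariski closure of the set of complex zeroes of $B$ that are not Euler points, and let $I(\Sigma) \subseteq \bigO$ be its ideal. We say $B$ is \emph{strongly Euler-homogeneous along the propagators} if $\Sigma$ is empty.
\end{define}

\begin{remark} \label{rmk-euler}
\begin{enumerate}[(a)]
\item For $r = 0$ this is strong Euler-homogeneity in the usual sense, cf.\ \cite{Walther}.
\item Let $\theta_{1}, \dots, \theta_{t}$ generate $\Theta$. By flatness they also generate the analytic or formal logarithmic vector fields at $p$. Replacing coefficients by their values at $p$ changes neither $\theta(p)$ nor $b_{\theta}(p)$. So to show $p$ is an Euler point it suffices to find a germ of a vector field with the required properties.
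\item Let $S$ be the matrix $(\theta_{a}(z_{i}))$ and let $\widetilde{S}$ be $S$ with the additional column $(b_{\theta_{a}})$. Then $p$ is an Euler point if and only if $\rank \widetilde{S}(p) > \rank S(p)$. For $r = 0$ this is the extended Saito matrix criterion of del Valle Rodr\'iguez \cite{dV}.
\item By (c), the zeroes of $B$ that are not Euler points form a constructible set defined over $\C$. By the Nullstellensatz, $I(\Sigma)$ vanishes at all such points, over any $F$.
\item If $\Sigma$ is empty, it remains empty after declaring some $z_{e}$ not to be a propagator. It also remains empty after restricting to a cut $z_{e} = 0$ on which $B$ is not identically zero, since the elements of $\Theta$ are tangent to the cut.
\end{enumerate}
\end{remark}

\subsection{The Support of $T$} \text{ }

\begin{thm} \label{thm-support}
Every element of $T$ is killed by a power of $I(\Sigma)$.
\end{thm}

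\begin{proof}
By Proposition \ref{prop-splitting}, $T \simeq N / \nabla^{j} N$. Each quotient $\nabla^{i} N / \nabla^{i+1} N$ is an $\bigO$-linear image of
\[
Q = \frac{N}{\nabla N} = \frac{\D}{\D \cdot \psi(\Theta) + \D \cdot B}.
\]
So it is enough to prove the claim for $Q$, and hence for its generator $\bar{u}$. Put $\mathfrak{a} = \ann_{R} \bar{u}$. This ideal contains $B$. It is stable under $\Theta$, because for $f \in \mathfrak{a}$
\[
\theta(f) \bar{u} = \theta(f \bar{u}) - f \theta \bar{u} = - (s b_{\theta} - c_{\theta}) f \bar{u} = 0.
\]
We must show that each minimal prime $\mathfrak{p}$ of $\mathfrak{a}$ contains $I(\Sigma)$. In characteristic zero, a derivation that preserves an ideal preserves its minimal primes \cite{Seidenberg}. So $\mathfrak{p}$ is stable under $\Theta$ too.

Let $\mathfrak{m}$ and $\kappa$ be the maximal ideal and residue field of $R_{\mathfrak{p}}$, and let $F$ be an algebraic closure of $\kappa$. Let $p \in F^{n}$ be the image of $(z_{1}, \dots, z_{n})$. By Remark \ref{rmk-euler}(d), it suffices to show $p$ is not an Euler point. Choose $t \geq 0$ maximal with $\mathfrak{m}^{t} \not\subseteq \mathfrak{a} R_{\mathfrak{p}}$, and set
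\[
\Lambda = \mathfrak{m} / \mathfrak{m}^{2}, \qquad W = (\mathfrak{m}^{t} + \mathfrak{a} R_{\mathfrak{p}}) / \mathfrak{a} R_{\mathfrak{p}}.
\]
Then $W$ is a nonzero quotient of the $\kappa$-vector space $\Sym^{t} \Lambda$. The differential embeds $\Lambda$ into $\bigoplus_{i} \kappa \, dz_{i}$, again because the characteristic is zero.

First consider $\chi \in R_{\mathfrak{p}} \cdot \Theta$ with every $\chi(z_{i})$ in $\mathfrak{m}$. It acts $\kappa$-linearly on $\Lambda$, and this induces its action on $W$. The linear map $dz_{i} \mapsto d(\chi(z_{i}))$ has image in $\Lambda$ and restricts to $\chi$ there, so $(\Div \chi)(p) = \tr(\chi | \Lambda)$. For $f \in \mathfrak{m}^{t}$ the element $f \bar{u} \in Q_{\mathfrak{p}}$ is killed by $\mathfrak{m}$. We compute $\chi (f \bar{u})$ in two ways:
\[
(\chi(f) + (s b_{\chi} - c_{\chi}) f) \bar{u} = \sum_{i} \partial_{i} \big( \chi(z_{i}) f \bar{u} \big) - (\Div \chi) f \bar{u} = - (\Div \chi) f \bar{u}.
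\]
We conclude that
\begin{equation} \label{eqn-scalar}
\chi \text{ acts on } W \text{ as the scalar } - \tr(\chi | \Lambda) + c_{\chi}(p) - s \, b_{\chi}(p).
\end{equation}

Next consider $\theta = \sum_{a} f_{a} \theta_{a}$ vanishing at $p$, where $f_{a} \in F$ and $\theta_{a} \in \Theta$. Its linear part is the endomorphism $df \mapsto d(\theta f)$ of the cotangent space at $p$. Using a $\kappa$-basis $\{ \varepsilon \}$ of $F$, write $f_{a} = \sum_{\varepsilon} \varepsilon \, g_{a, \varepsilon}(p)$ with $g_{a, \varepsilon} \in R_{\mathfrak{p}}$. Each $\chi_{\varepsilon} = \sum_{a} g_{a, \varepsilon} \theta_{a}$ has its coefficients in $\mathfrak{m}$. For $f \in \mathfrak{p}$ we have $\theta_{a}(f) \in \mathfrak{p}$, and so $d(\theta f) = \sum_{\varepsilon} \varepsilon \, d(\chi_{\varepsilon} f)$ at $p$. Thus the linear part of $\theta$ preserves $F \otimes_{\kappa} \Lambda$ and acts there as $\sum_{\varepsilon} \varepsilon \otimes \chi_{\varepsilon}$. The values $b_{\theta}(p)$ and $c_{\theta}(p)$ decompose in the same way. Hence \eqref{eqn-scalar} also holds for $\theta$ acting on $F \otimes_{\kappa} W$.

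Now suppose $p$ is an Euler point. By Proposition \ref{prop-rational} we may choose $\theta$ so that $b_{\theta}(p) = 1$ and its linear part has rational eigenvalues. Its trace on $F \otimes_{\kappa} \Lambda$ and its eigenvalues on $F \otimes_{\kappa} W$ are then rational. So is $c_{\theta}(p)$: the value of $\theta(z_{e}) / z_{e}$ at $p$ is zero if $z_{e}(p) \neq 0$, and is the eigenvalue of $dz_{e}$ otherwise. By \eqref{eqn-scalar}, $s$ equals a rational number in $F$. This is impossible because $F$ contains $\C(s)$.
\end{proof}

\begin{cor} \label{cor-euler} \text{\normalfont (Compare to Theorem 3.26 of \cite{Walther} and Theorem 1.1 of \cite{Bath2})}
Suppose $B$ is strongly Euler-homogeneous along the propagators. Then for every $\nu$,
\[
\ann_{\D} z^{-\nu} B^{s} = \D \cdot \psi(\Theta) \quad \text{and} \quad \Syz = \Surf.
\]
\end{cor}

\begin{proof}
Here $I(\Sigma) = \bigO$, so $T = 0$ by Theorem \ref{thm-support}. Now apply \eqref{eqn-defect}.
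\end{proof}

\begin{cor}
If $\Sigma$ is finite, then $\dim_{K} \Surf / \Syz$ is the length of $T$. In this case the syzygy relations are complete if and only if $\ann_{\D} z^{-\nu} B^{s} = \D \cdot \psi(\Theta)$.
\end{cor}

\begin{proof}
By Kashiwara's equivalence, a finitely generated $\D$-module supported on $\Sigma$ is a finite direct sum of simple modules $\delta_{p} = \D / \sum_{i} \D (z_{i} - p_{i})$ with $p \in \Sigma$. Each $\delta_{p} / \partial \delta_{p}$ is one-dimensional, so the claim follows from \eqref{eqn-defect}.
\end{proof}

\section{Completeness for One-Loop and Generic Families}

In this section $B$ is a Baikov polynomial. In each of three settings we show it is strongly Euler-homogeneous along the propagators. By Corollary \ref{cor-euler} and Remark \ref{rmk-euler}(e), the syzygy relations are then complete for all $\nu$, in every subsector, and on every cut where $B$ is not identically zero.

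\begin{define}
Fix $L \geq 1$, $E \geq 0$, and an invertible symmetric $E \times E$ matrix $G_{0}$. Let $X$ be the affine space of complex symmetric matrices $G$ of size $L + E$ with lower right block $G_{0}$. We regard $G$ as the Gram matrix of the loop and external momenta. A \emph{family} consists of vectors $q_{e} \in \C^{L+E}$ and squared masses $m_{e}^{2} \in \C$ such that the functions
\[
z_{e} = q_{e}^{T} G q_{e} - m_{e}^{2}, \qquad 1 \leq e \leq r,
\]
have linearly independent differentials on $X$. Complete them to affine coordinates $z_{1}, \dots, z_{n}$; nothing depends on how this is done. The \emph{Baikov polynomial} is $B = \det G$.
\end{define}

For a square matrix $A$ of functions, let $\theta_{A}$ be the vector field $G \mapsto AG + GA^{T}$ on the space of symmetric matrices. It satisfies
\begin{equation} \label{eqn-trace}
\theta_{A}(\det G) = 2 \tr(A) \det G,
\end{equation}
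and it is tangent to $X$ when the last $E$ rows of $A$ vanish. These are the vector fields studied in \cite{BGLSZ}. Below, $\epsilon_{i}$ is the $i$th standard column vector.

\subsection{One Loop} \text{ }

\begin{thm} \label{thm-one-loop}
Every nonzero polynomial of degree at most two is strongly Euler-homogeneous along the propagators. In particular, the syzygy relations of every one-loop family are complete.
\end{thm}

\begin{proof}
Let $B(p) = 0$, put $x_{i} = z_{i} - p_{i}$, and let $J$ be the set of $i$ with $\partial_{i} B(p) \neq 0$. Collecting the monomials divisible by some $x_{i}$ with $i \in J$, we write
\[
B = \sum_{i \in J} x_{i} u_{i} + q,
\]
where $u_{i}(p) \neq 0$ and $q$ is a quadratic form in the $x_{i}$ with $i \notin J$. Take local coordinates $y_{i} = x_{i} u_{i}$ for $i \in J$ and $y_{i} = x_{i}$ for $i \notin J$. The vector field
\[
\chi = 2 \sum_{i \in J} y_{i} \partial_{y_{i}} + \sum_{i \notin J} y_{i} \partial_{y_{i}}
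\]
vanishes at $p$, preserves every ideal $(x_{i})$, and satisfies $\chi(B) = 2B$. Each $z_{e}$ either equals $x_{e}$ or is a unit at $p$, so $p$ is an Euler point. Finally, $\det G$ has degree at most two on $X$ when $L = 1$.
\end{proof}

\subsection{Generic Masses} \text{ }

At higher loop order we first treat the parameters as variables, and then pass to a general fiber.

\begin{lemma} \label{lemma-fiber}
Let $Y$ be an affine space, $t = (t_{1}, \dots, t_{a}) : Y \to \C^{a}$ a surjective affine-linear map, and $B, z_{1}, \dots, z_{r}$ polynomials on $Y$. Call a germ of a vector field logarithmic if it preserves $(B)$ and each $(z_{e})$. Assume:
\begin{enumerate}[\normalfont(i)]
\item at every zero $y$ of $B$ there is a logarithmic germ $\chi$ with $\chi(y) = 0$ and $b_{\chi}(y) \neq 0$;
\item $Y$ is a finite union of smooth locally closed subvarieties, all of whose tangent vectors are values of logarithmic germs.
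\end{enumerate}
Then {\normalfont(i)} holds on every fiber of $t$ over a dense Zariski open subset of $\C^{a}$.
\end{lemma}

\begin{proof}
By generic smoothness there is a dense open $U \subseteq \C^{a}$ over which $t$ restricts to a submersion on each subvariety in (ii). Let $y$ be a zero of $B$ with $t(y) \in U$. The values at $y$ of logarithmic germs then surject onto $\C^{a}$. After inverting a matrix of functions, we obtain logarithmic germs $\eta_{1}, \dots, \eta_{a}$ with $\eta_{i}(t_{j}) = \delta_{ij}$ near $y$. With $\chi$ as in (i), put
\[
\chi' = \chi - \sum_{i} \chi(t_{i}) \, \eta_{i}.
\]
This germ is logarithmic and tangent to the fibers of $t$. Each $\chi(t_{i})$ vanishes at $y$, so $\chi'(y) = 0$ and $b_{\chi'}(y) = b_{\chi}(y) \neq 0$.
\end{proof}

\begin{thm} \label{thm-masses}
Fix $L$, $G_{0}$, and the $q_{e}$. For $(m_{1}^{2}, \dots, m_{r}^{2})$ in a dense Zariski open subset of $\C^{r}$, the Baikov polynomial is strongly Euler-homogeneous along the propagators, and the syzygy relations are complete.
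\end{thm}

\begin{proof}
Apply Lemma \ref{lemma-fiber} to $Y = X \times \C^{r}$, with coordinates $z_{1}, \dots, z_{r}$ on the second factor and with $t_{e} = q_{e}^{T} G q_{e} - z_{e}$. The fiber over $(m_{e}^{2})_{e}$ is the family with those masses. The fields $z_{e} \partial_{z_{e}}$ are logarithmic on $Y$. So are the $\theta_{A}$, acting on the first factor, where the last $E$ rows of $A$ vanish.

For (i), suppose $Gv = 0$ with $v \neq 0$. Since $G_{0}$ is invertible, $v_{i} \neq 0$ for some $i \leq L$. The constant matrix $A = \epsilon_{i} v^{T}$ has $AG = 0$ and $\tr A = v_{i}$. By \eqref{eqn-trace}, $\theta_{A}$ is as required.

For (ii), let the invertible matrices whose last $E$ rows are those of the identity act on $X$ by congruence. They can bring any $G$ to block diagonal form and then act on the upper left block by all congruences. So their orbits are the finitely many sets of matrices of a given rank, and the tangent spaces of the orbits are spanned by the $\theta_{A}$. The products of these orbits with the $(\C^{\star})^{r}$-orbits in $\C^{r}$ satisfy (ii).
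\end{proof}

\subsection{Generic Momenta} \text{ }

Let $\Gamma$ be a connected bridgeless graph with $r \geq 1$ edges and $E + 1$ vertices. Let an external momentum enter each vertex, subject only to momentum conservation. Then $r = L + E$, and the edge momenta $q_{e}$ are a basis of $\C^{L+E}$. These data define a family. Indeed, suppose $\sum_{e} x_{e} z_{e}$ is constant on $X$. Then $\sum_{e} x_{e} q_{e} \otimes q_{e}$ is a tensor in the external momenta alone. So each $q_{e}$ with $x_{e} \neq 0$ is a combination of external momenta, and such an edge would be a bridge.

\begin{thm} \label{thm-momenta}
Fix $\Gamma$ as above and arbitrary masses. For $G_{0}$ in a dense Zariski open set of symmetric matrices, the Baikov polynomial is strongly Euler-homogeneous along the propagators, and the syzygy relations are complete.
\end{thm}

\begin{proof}
Let $Y$ be the space of all symmetric $r \times r$ matrices, regarded as Gram matrices of the basis $q_{1}, \dots, q_{r}$. Then $z_{e} = G_{ee} - m_{e}^{2}$ and, up to a nonzero constant, $B = \det G$. Let $t(G)$ be the Gram matrix of the external momenta. We check the hypotheses of Lemma \ref{lemma-fiber}.

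Given $G \in Y$, let $I$ be the set of $e$ with $z_{e}(G) = 0$. Let $I_{0} \subseteq I$ consist of those $e$ for which the whole $e$th row of $G$ vanishes. Note that $m_{e} = 0$ for $e \in I_{0}$.

\emph{Claim}: Let $\alpha$ be a constant matrix such that $(\alpha G)_{ee} = 0$ for $e \in I$, and such that the $e$th row of $\alpha$ is a multiple of $\epsilon_{e}^{T}$ for $e \in I_{0}$. Then there is a logarithmic germ $\theta_{A}$ at $G$ with $A(G) = \alpha$.

To see this, write $G'$ for a variable point near $G$, so that $\theta_{A}(z_{e}) = 2 (A G')_{ee}$. For each $e \in I \setminus I_{0}$ pick an index $f$ with $G_{fe} \neq 0$ and set
\[
A_{ef} = \alpha_{ef} - \frac{(\alpha G')_{ee}}{G'_{fe}}.
\]
Let the remaining entries of $A$ be those of $\alpha$. Then $A(G) = \alpha$. We have $\theta_{A}(z_{e}) = 0$ for $e \in I \setminus I_{0}$ and $\theta_{A}(z_{e}) = 2 \alpha_{ee} z_{e}$ for $e \in I_{0}$. The other $z_{e}$ are units at $G$. Together with \eqref{eqn-trace}, this proves the claim.

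For (i), suppose $\det G = 0$. If $I_{0}$ contains some $e$, take $\alpha = \epsilon_{e} \epsilon_{e}^{T}$. If $I_{0}$ is empty, take $\alpha = \epsilon_{i} v^{T}$, where $Gv = 0$ and $v_{i} \neq 0$. In both cases $\alpha G = 0$ and $\tr \alpha \neq 0$, so the claim provides the required germ.

For (ii), partition $Y$ according to $I$, $I_{0}$, and the rank of $G$, and subdivide the parts into finitely many smooth pieces. The matrices of a given rank whose rows in $I_{0}$ vanish form a single congruence orbit of the general linear group on the indices outside $I_{0}$. So a tangent vector to a piece at $G$ has the form $\alpha G + G \alpha^{T}$, where the rows of $\alpha$ in $I_{0}$ vanish. This vector kills $z_{e}$ for $e \in I$, that is, $(\alpha G)_{ee} = 0$. By the claim it is the value of a logarithmic germ.
\end{proof}

\begin{remark}
By Remark \ref{rmk-basic}(c), Theorem \ref{thm-masses} applies when the masses are independent symbols, and Theorem \ref{thm-momenta} applies when the entries of $G_{0}$ are.
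\end{remark}

\section{Incompleteness at Two Loops}

In this short section $L = 2$ and the loop momenta are $k$ and $l$. Let $o \in X$ be the point where every scalar product involving a loop momentum is zero. Then $B(o) = 0$.

\begin{thm} \label{thm-negative}
Let $p$ be an external momentum with $p^{2} = m^{2} \neq 0$, and consider a family with
\begin{gather*}
z_{1} = (p+k)^{2} - m^{2}, \qquad z_{2} = (p+l)^{2} - m^{2}, \qquad z_{3} = (p+k+l)^{2} - m^{2}, \\
z_{4} = k^{2}, \qquad z_{5} = l^{2}.
\end{gather*}
Suppose every other inverse propagator vanishing at $o$ has the form $(l+v)^{2} - v^{2}$, with $v$ in the span of the external momenta and $v \cdot p \neq 0$. If $\nu = (1, \dots, 1)$, then every element of $\Syz$ vanishes at $o$. Consequently $\Syz \neq \Surf$.
\end{thm}

\begin{proof}
The last assertion follows from the preceding one by Theorem \ref{thm-defect}, since then $1 \notin \Syz + BR$.

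Rescale so that $m = 1$. Choose an orthonormal basis $p_{1} = p, p_{2}, \dots, p_{E}$ of the complex span of the external momenta. Put $x_{i} = k \cdot p_{i}$, $y_{i} = l \cdot p_{i}$, and $w = k \cdot l$. Then
\[
2 x_{1} = z_{1} - z_{4}, \qquad 2 y_{1} = z_{2} - z_{5}, \qquad 2w = z_{3} - z_{1} - z_{2}.
\]
So $z_{1}, \dots, z_{5}$ and the $x_{i}, y_{i}$ with $i \geq 2$ are affine coordinates centered at $o$, and we may compute divergences in them. Up to a nonzero constant,
\[
B = (z_{4} - x \cdot x)(z_{5} - y \cdot y) - (w - x \cdot y)^{2}.
\]
Its two lowest homogeneous components are
\[
B_{2} = z_{4} z_{5} - w^{2}, \qquad B_{3} = 2 w \, x \cdot y - z_{5} \, x \cdot x - z_{4} \, y \cdot y.
\]

Let $\theta \in \Theta$ and $\beta = b_{\theta}(o)$. Write $\theta = \sum_{j \geq -1} \theta_{j}$, where $\theta_{j}$ raises degrees by $j$. For $e \leq 5$ each $\theta_{j}$ preserves $(z_{e})$, so $\theta_{-1}(z_{e}) = 0$ and $\theta_{0}(z_{e}) = \alpha_{e} z_{e}$ with $\alpha_{e} \in \C$. The ideal $J = (w, z_{4} z_{5})$ contains $B_{2}$ and every $\theta_{j}(B_{2})$. It vanishes on the linear spaces
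\[
H_{4} = \{ w = z_{4} = 0 \} \quad \text{and} \quad H_{5} = \{ w = z_{5} = 0 \}.
\]
On $H_{4}$ the linear forms $z_{5}, x_{1}, \dots, x_{E}$ are independent and $B_{3} = - z_{5} \, x \cdot x$. Interchanging $k$ and $l$ gives the corresponding facts on $H_{5}$.

The degree two part of $\theta(B) = b_{\theta} B$ is
\[
\theta_{-1}(B_{3}) + \theta_{0}(B_{2}) = \beta B_{2}.
\]
Restricting to $H_{4}$ and $H_{5}$ shows that $\theta_{-1}$ kills all $x_{i}$ and $y_{i}$. So $\theta_{-1} = 0$, that is, $\theta$ vanishes at $o$. Comparing the coefficients of $z_{1}^{2}$, $z_{2}^{2}$, $z_{3}^{2}$, and $z_{4} z_{5}$ now gives
\begin{equation} \label{eqn-weights}
2 \alpha_{1} = 2 \alpha_{2} = 2 \alpha_{3} = \alpha_{4} + \alpha_{5} = \beta.
\end{equation}
In particular $\theta_{0}$ is tangent to $H_{4}$ and $H_{5}$.

The degree three part of $\theta(B) = b_{\theta} B$ shows $\theta_{0}(B_{3}) - \beta B_{3} \in J$. Hence
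\begin{equation} \label{eqn-on-H4}
2 \sum_{i} x_{i} \, \theta_{0}(x_{i}) = (\beta - \alpha_{5}) \, x \cdot x \quad \text{on } H_{4}.
\end{equation}
On $H_{4}$ we have $\theta_{0}(x_{1}) = \alpha_{1} x_{1}$. Setting $x_{i} = 0$ for $i \geq 2$ in \eqref{eqn-on-H4} gives $2 \alpha_{1} = \beta - \alpha_{5}$, so $\alpha_{5} = 0$. The same argument on $H_{5}$ gives $\alpha_{4} = 0$. By \eqref{eqn-weights}, $\beta$ and all five $\alpha_{e}$ vanish.

Now \eqref{eqn-on-H4} reads $\sum_{i \geq 2} x_{i} \theta_{0}(x_{i}) = 0$ on $H_{4}$, and there is a similar identity on $H_{5}$. So there are skew-symmetric constant matrices $A$ and $A'$ such that, for $i \geq 2$,
\[
\theta_{0}(x_{i}) \equiv \sum_{j \geq 2} A_{ij} x_{j} \bmod (w, z_{4}), \qquad \theta_{0}(y_{i}) \equiv \sum_{j \geq 2} A'_{ij} y_{j} \bmod (w, z_{5}).
\]
Therefore $(\Div \theta)(o) = \tr A + \tr A' = 0$.

It remains to show that $\theta(z_{e}) / z_{e}$ vanishes at $o$ for $e > 5$. If $z_{e}(o) \neq 0$, this holds because $\theta$ vanishes at $o$. Otherwise $z_{e} = z_{5} + 2 \sum_{i} v_{i} y_{i}$ with $v_{1} \neq 0$, and $\theta_{0}(z_{e}) = \alpha_{e} z_{e}$, where $\alpha_{e}$ is the value in question. On $H_{5}$ the left side does not involve $y_{1}$, while the right side contains $2 \alpha_{e} v_{1} y_{1}$. So $\alpha_{e} = 0$.

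We have shown that $\Div \theta$, $c_{\theta}$, and $b_{\theta}$ all vanish at $o$. Hence so does $\sigma(\theta)$.
\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item For $E = 1$ and $r = 5$ this is the on-shell electron self-energy with two crossed photons.
\item Let $E = 2$, with external momenta $p$ and $p'$ satisfying $p^{2} = p'^{2} = m^{2}$ and $p \cdot p' \notin \{0, m^{2}, -m^{2}\}$. Adding $z_{6} = (p' + l)^{2} - m^{2}$ gives the two-loop vertex graph in which the photon $l$ joins the two electron legs and the photon $k$ corrects one of its endpoints.
\item Attaching further external currents to the electron line, between $z_{2}$ and $z_{6}$, adds inverse propagators $(l+v)^{2} - m^{2}$ with $v^{2} \neq m^{2}$ for generic momenta. So there are incomplete two-loop families with arbitrarily many legs.
\end{enumerate}
\end{example}

\begin{remark}
In (a) and (b) one missing relation is easy to describe. There $B$ vanishes on the maximal cut, so $B \in (z_{1}, \dots, z_{r})$. Since $\Surf + BR = R$, the scalar integral with numerator $1$ is a combination of integrals with fewer propagators, none of them doubled. No such relation lies in $\Syz$, because $\Syz$ and all the $z_{e}$ vanish at $o$. A reduction that uses only $\Syz$ therefore keeps the scalar integral as a spurious master integral of the top sector.
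\end{remark}

\appendix
\section{Rational Weights}

Here we prove the statement used at the end of the proof of Theorem \ref{thm-support}. The argument is the standard passage from a derivation to a rational replica of its semisimple part; compare the formal structure theorem of Granger and Schulze \cite{GS}.

\begin{prop} \label{prop-rational}
Let $F \supseteq \C$ be algebraically closed and let $p \in F^{n}$ be an Euler point. Then there is $\theta \in F \otimes_{\C} \Theta$ vanishing at $p$ such that $b_{\theta}(p) = 1$ and the linear part of $\theta$ at $p$ has rational eigenvalues.
\end{prop}

\begin{proof}
Choose $\chi \in F \otimes_{\C} \Theta$ with $\chi(p) = 0$ and $b_{\chi}(p) \neq 0$. Choose a $\mathbb{Q}$-linear map $\lambda: F \to \mathbb{Q}$ with $\lambda(b_{\chi}(p)) = 1$. Let $\widehat{\bigO} = F[[z - p]]$, with maximal ideal $\mathfrak{n}$.

The derivation $\chi$ acts on each finite dimensional algebra $\widehat{\bigO} / \mathfrak{n}^{t}$, and its generalized eigenspaces grade this algebra by the additive group of $F$. So the operator acting as $\lambda(\alpha)$ on the generalized $\alpha$-eigenspace is a derivation. These operators are compatible as $t$ varies. They define a formal vector field $\chi'$ that vanishes at $p$ and whose linear part has rational eigenvalues.

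An ideal of $\widehat{\bigO}$ that is stable under $\chi$ has a graded image in each $\widehat{\bigO} / \mathfrak{n}^{t}$. As ideals of $\widehat{\bigO}$ are closed, it is stable under $\chi'$. In particular $\chi'$ preserves $(B)$ and each $(z_{e})$. The initial form of $B$ at $p$ is an eigenvector of $\chi$ with eigenvalue $b_{\chi}(p)$, so $b_{\chi'}(p) = \lambda(b_{\chi}(p)) = 1$.

By flatness $\chi' = \sum_{a} g_{a} \theta_{a}$ with $g_{a} \in \widehat{\bigO}$ and $\theta_{a} \in \Theta$. Replace each $g_{a}$ by its Taylor polynomial of degree one. The resulting $\theta \in F \otimes_{\C} \Theta$ has the same value and linear part at $p$ as $\chi'$, and $b_{\theta}(p) = 1$.
\end{proof}

\end{document}
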